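\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{exm}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Finiteness of product-quotient varieties]{Finiteness of
product-quotient varieties in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a product of $n$ curves of genus at least two, and let $G$
be a finite group of automorphisms of $Y$, none of which acts on one
factor alone. The group may permute the factors and may have arbitrary
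fixed points. We prove that if a resolution $X$ of $Y/G$ is of general
type, then its canonical volume is at least $c_nK_Y^n/|G|$, where
$c_n>0$ depends only on $n$. Hence the quotients of bounded volume form
finitely many families. For unmixed actions, and for a large class of
mixed ones, the same bound holds for a fixed plurigenus as soon as $X$
has non-negative Kodaira dimension. In particular, in every dimension
only finitely many families of these quotients are birational to
Calabi--Yau varieties.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with quotients of a product of complex curves by a
finite group which is {\em allowed to have fixed points}. We show, in
{\em every dimension}, that the plurigenera of such a quotient control
the size of the curves and of the group.

For free actions this is elementary. A mixed Beauville surface
$(C\times C)/G$, such as those obtained from $2$-groups by Barker,
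Boston, Peyerimhoff and Vdovina \cite{BBPV}, has
$K^2=8(g(C)-1)^2/|G|$. Together with the Hurwitz bound, this identity
limits $g(C)$ and $|G|$ in terms of $K^2$. For this reason the
classification of free quotients with given invariants is a finite
problem (see \cite{Cat,BCG}).

Fixed points may create non-canonical singularities. The identity then
becomes an inequality in the wrong direction, and the loss can be
total: arbitrarily large curves and groups can give rational surfaces.
The classifications of Bauer and Pignatelli \cite{BP1} in the unmixed
case, and of Frapporti and Pignatelli \cite{FP} in the mixed case,
therefore prescribe $K^2$ of the minimal resolution, which is not a
birational invariant. Bauer and Pignatelli \cite[Section 4]{BP2}
conjectured a bound which would make the classification of unmixed
quotient surfaces of general type with given $p_g$ and $q$ finite. In
Kodaira dimension zero, Garbagnati and Penegini \cite{GP} classified
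the K3 surfaces arising from certain cyclic groups. In higher
dimension, Favale, Gleissner and Pignatelli \cite{FGP} gave a method
for computing the plurigenera and found twelve families of threefolds
with the numerical invariants of a Calabi--Yau threefold. We know of no
earlier finiteness theorem in dimension $\ge3$ which allows arbitrary
singularities.

Let $Y=C_1\times\dots\times C_n$, where $n\ge2$ and the $C_i$ are
smooth projective curves of genus $\ge2$. Every automorphism of $Y$
permutes the factors (see \cite{Cat}). A subgroup $G\subset\Aut(Y)$ is
{\em unmixed} if it preserves each factor, and {\em mixed} otherwise.
We call $(Y,G)$ {\em reduced} if no element of $G$ acts non-trivially
on one factor and trivially on all others. For quotients of general
type this is no restriction: we divide by the subgroup generated by
such elements, and the new curves still have genus $\ge2$.

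An element $g\in G$ is an {\em exchange} if it has a fixed point, it
permutes the factors by a single transposition $(a\,b)$, and $g^2$ acts
trivially on $C_a$. Unmixed groups contain no exchange. For $n=2$, a
pair is reduced and without exchanges precisely if $G$ acts freely
outside a finite set, which is the setting of \cite{BP1,FP}.

A class of pairs $(Y,G)$ of dimension $n$ {\em forms finitely many
families} if the genera $g(C_i)$ are bounded. Then $|G|$ is bounded as
well, and there are finitely many topological types of actions. We
write $P_m(X)=h^0(X,mK_X)$ and $\vol(X)=\limsup n!\,P_m(X)/m^n$. Our
main result reads as follows.

\begin{thm}\label{thm:main}
For every $n$ there are an integer $m\ge1$ and a number $c>0$ with the
following property. Let $(Y,G)$ be a reduced pair of dimension $n$, and
let $X$ be a resolution of $Y/G$. Assume that
\begin{itemize}
\item[(a)] $X$ is of general type, or
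\item[(b)] $\kappa(X)\ge0$ and $G$ contains no exchange.
\end{itemize}
Then
\begin{equation}\label{eq:main}
P_m(X)\ \ge\ c\,\frac{K_Y^n}{|G|}.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] In case {\rm(a)} we have $c\,K_Y^n/|G|\le\vol(X)\le
K_Y^n/|G|$ and $g(C_i)\le\vol(X)/c$. So the reduced pairs with
$X$ of general type and of bounded volume form finitely many families.
\item[(ii)] The reduced pairs without exchanges and with $\kappa(X)=0$
form finitely many families.
\end{itemize}
\end{thm}

For surfaces of general type we have $\vol(X)\le9\chi(\mathcal O_X)$.
So (i) gives the existence of the bound conjectured in \cite{BP2},
although not the explicit bound asked for there. From dimension three
on, $\chi(\mathcal O_X)$ no longer bounds the curves, and
\eqref{eq:main} fails for $m=1$. Statement (ii) confirms the expected
finiteness of Calabi--Yau varieties within a class that contains the
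Fermat Calabi--Yau hypersurfaces of all dimensions. These assertions
are checked in Appendix \ref{app}, which also shows that neither
assumption in (b) can be dropped.

For the proof, we follow a sequence of pairs to a limit. A
pluricanonical form on $Y$ descends to $X$ if it satisfies certain
vanishing conditions at the fixed points. We show that each kind of
condition is imposed either at all the places where it could occur, or
at a negligible proportion of them. Conditions of the first kind come
from elements with boundedly many conjugates. A single form, borrowed
from one member of the sequence, satisfies them for almost all members,
and we produce many more from it. Conditions of the second kind are
then met by counting dimensions.

The model for \eqref{eq:main} is the theorem of Hensley \cite{He} and
Lagarias--Ziegler \cite{LZ}, which bounds the volume of a lattice
polytope linearly by the number of its interior lattice points, provided
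this number is not zero. Our passage to a limit follows the approach of
Lawrence \cite{La} and Borisov \cite{Bo} to results of that kind, where
all groups are abelian. We also use the criterion of Reid and Tai
\cite{Re,Ta}, Siu's invariance of plurigenera \cite{Siu}, and a theorem
of P.~M.~Neumann \cite{Ne}.

We end the introduction with a question: {\em Does the volume bound in
{\rm(i)} remain true if the curves $C_i$ are replaced by arbitrary
manifolds with ample canonical bundle?}

\section{Pluricanonical forms on the quotient}

Let $(Y,G)$ be reduced. Let $\Gamma_i\subset\Aut(C_i)$ be the group
induced by the elements of $G$ which preserve the $i$-th factor, and put
$\Gamma=\prod\Gamma_i\subset\Aut(Y)$. Then $G$ permutes the $\Gamma_i$
by conjugation, $G^0=G\cap\Gamma$ has index at most $n!$ in $G$, and
\begin{equation}\label{eq:reduced}
G\cap\Gamma_i=1\quad\text{for all } i.
\end{equation}
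Let $\pi_i:C_i\to B_i=C_i/\Gamma_i$ be the quotient map. All elements
of $G$ taking the $i$-th factor to the $j$-th induce the same
isomorphism $B_i\to B_j$, and we use it to identify these curves. For
$J\subset\{1,\dots,n\}$ we write $Y_J$, $B_J$, $\Gamma_J$ for the
products over $i\in J$.

Let $h_i$ be the genus of $B_i$, let $\Delta_i\subset B_i$ be the
branch set, and put $r_i=|\Delta_i|$ and
$\mu_i=(2g(C_i)-2)/|\Gamma_i|$. The Riemann--Hurwitz formula gives
\begin{equation}\label{eq:mu}
\tfrac1{42}\le\mu_i\le2(h_i+r_i),\qquad h_i+r_i\le2\mu_i+4.
\end{equation}
We measure the size of $(Y,G)$ by $N=|\Gamma:G^0|\prod\mu_i$. Since
$|\Gamma_i|\le|\Gamma:G^0|$ by \eqref{eq:reduced}, we have
\begin{equation}\label{eq:N}
N\le K_Y^n/|G|\le n!\,N,\qquad 2g(C_i)-2\le42^{n-1}N.
\end{equation}

Let $D_i=\pi_i^{-1}(\Delta_i)$, and let $D\subset Y$ be the union of
the preimages of the $D_i$. We use the same letter on $Y_J$. At every
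branch point we fix a rational function $x$ which is a local
coordinate. For a point $y\in D_i$ above it, with ramification index
$n_y$, let $z_y$ be a local coordinate with $z_y^{n_y}=x$. Let
$\gamma_y\in\Gamma_i$ be the generator of the stabiliser of $y$ with
$\gamma_y^*z_y=\e(1/n_y)z_y$, where $\e(t)=\exp(2\pi\sqrt{-1}\,t)$.

A {\em form of weight $m$} is a rational section of $mK$. A {\em
valuation} will always be of the shape $w=q\ord_E$, where $q$ is a
positive rational number and $E$ is a prime divisor on a smooth
birational model. For a form $s$ of weight $m$ we put
$$ \ell_w(s)=q\Bigl(1+\frac{\ord_E(s)}m\Bigr). $$
By the ramification formula, this number does not change if we pull $s$
back to a finite cover and extend $w$. Each condition
$\ell_w\ge\alpha$ defines a vector space of forms of weight $m$, and it
is preserved by products of forms. If $w$ is the monomial valuation
with weights $a_j\ge0$ in local coordinates $\zeta_j$, then
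\begin{equation}\label{eq:monomial}
\ell_w\bigl(\varphi\,(d\zeta_1\wedge\dots\wedge d\zeta_n)^m\bigr)
=\sum a_j+w(\varphi)/m.
\end{equation}
For $y\in D_i$ let $w_y$ be $1/n_y$ times the order of vanishing along
the fibre of $Y\to C_i$ over $y$, and write $\ell_y=\ell_{w_y}$.

\begin{dfn}
A {\em test} is given by a set $I\subset\{1,\dots,n\}$, by points
$y_i\in D_i$ and integers $\nu_i\ge1$ for $i\in I$, and possibly by
further data $(a,b,\psi)$. Here $a\ne b$ are indices, $b\notin I$, and
$\psi:C_a\to C_b$ is an isomorphism such that the involution
$\tau_\psi$ of $Y$, which interchanges $C_a$ and $C_b$ by
$\psi^{\pm1}$, lies in $\Gamma G$. Write $z_i=z_{y_i}$, $n_i=n_{y_i}$
and $\gamma^\nu=\prod_{i\in I}\gamma_{y_i}^{\nu_i}$. A test determines
an element $g\in\Gamma G$ and a monomial valuation $w$, as follows.
\begin{itemize}
\item {\em Type 1.} There are no further data, and $I\ne\emptyset$.
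Then $g=\gamma^\nu$ and $w(z_i)=\nu_i/n_i$ for $i\in I$.
\item {\em Type 2.} We have $a\notin I$. Then $g=\tau_\psi\gamma^\nu$,
$w(z_i)=\nu_i/n_i$ for $i\in I$, and a local equation of the graph of
$\psi$ has weight $1/2$.
\item {\em Type 3.} We have $a\in I$. Put $z_b=z_a\circ\psi^{-1}$ and
$\lambda=\e(\nu_a/2n_a)$. Then $g=\tau_\psi\gamma^\nu$,
$w(z_i)=\nu_i/n_i$ for $i\in I\setminus\{a\}$, and
$$ w(z_b+\lambda z_a)=\frac{\nu_a}{2n_a},\qquad
w(z_b-\lambda z_a)=\frac{\nu_a}{2n_a}+\frac12. $$
\end{itemize}
The remaining coordinates have weight $0$. We denote the test by
$(g,w)$, and say that it is {\em supported on} $J$ if all its indices
lie in $J$.
\end{dfn}

In type 3 we have $g(z_a,z_b)=(z_b,\lambda^2z_a)$, and on the blow-up
$w$ is also monomial in $z_a$ and $z_b/z_a-\lambda$, with weights
$\nu_a/2n_a$ and $1/2$. In all three types, $w$ is monomial in
coordinates $\zeta_j$ with $g^*\zeta_j=\e(w(\zeta_j))\zeta_j$. Therefore
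\begin{equation}\label{eq:integral}
w(\varphi)\in\Z\quad\text{for every $g$-invariant rational function }
\varphi\ne0.
\end{equation}
The group $\Gamma G$ acts on the tests, conjugating the elements $g$.

\begin{lemma}\label{lem:estimate}
Let $s$ be a form of weight $m$ which is regular outside $D$. Assume
$\ell_y(s)\ge\alpha_y\ge0$ for all $y\in\bigcup D_i$, where $\alpha_y$
depends only on the branch point below $y$. Then
$\ell_w(s)\ge\sum_{i\in I}\nu_i\alpha_{y_i}$ for tests of type $1$, and
$\ell_w(s)\ge\frac12+\sum_{i\in I}\nu_i\alpha_{y_i}$ for tests of types
$2$ and $3$. In type $2$ we have $\ell_w(s)\ge1$ if $s$ vanishes to
order $m$ along the graph of $\psi$.
\end{lemma}

\begin{proof}
Near a general point of the centre of $w$, write $s$ in terms of
$dz_i/z_i$ for $i\in I$ (and $dz_b/z_b$ in type 3) and the
differentials of the other coordinates. The coefficient is holomorphic
and vanishes to order $\ge mn_i\alpha_{y_i}$ along $z_i=0$, and to
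order $\ge mn_a\alpha_{y_a}$ along $z_b=0$ in type 3. Now apply
\eqref{eq:monomial}.
\end{proof}

The next lemma is the Reid--Tai criterion in our situation.

\begin{lemma}\label{lem:criterion}
A $G$-invariant form $s$ on $Y$ comes from a regular form on $X$ if and
only if it is regular outside $D$ and $\ell_w(s)\ge1$ for all tests
$(g,w)$ with $g\in G$.
\end{lemma}

\begin{proof}
If $s$ is regular on $X$, it is regular on $Y$. By \eqref{eq:integral},
the valuation of a test with $g\in G$ restricts on $\C(X)$ to
$q\ord_E$ with an integer $q$. So $\ell_w(s)\ge q\ge1$.

Conversely, the tests of type 1 with $I=\{i\}$ and $\nu_i=n_i$ have
$g=1$, and they show that $s$ is regular on $Y$. Let $E$ be a prime
divisor of $X$, and let $w'$ extend $\ord_E$ to $\C(Y)$. We must show
$\ell_{w'}(s)\ge1$. This is clear if $w'$ is unramified. Otherwise its
inertia group has a generator $g\ne1$ such that $g^*\varphi/\varphi$
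has residue $\e(w'(\varphi))$ for all $\varphi\neq0$. This element
fixes the centre of $w'$ pointwise. At a general point of the centre,
choose coordinates with $g^*\zeta_j=\e(a_j)\zeta_j$ and $0\le a_j<1$.
Then $w'(\zeta_j)\ge a_j$. Let $w$ be the monomial valuation with
weights $a_j$. The form $\bigwedge d\zeta_j/\zeta_j$ has at most simple
poles on every model, so the Taylor expansion of $s$ gives
$$ \ell_{w'}(s)\ge\ell_w(s)\ge\sum a_j. $$
We may thus assume $\sum a_j<1$. A cycle of length $p$ in the
permutation of the factors contributes all $p$-th roots of some number
to the eigenvalues of $g$, hence at least $(p-1)/2$ to $\sum a_j$. So
$g$ induces the identity or a transposition $(a\,b)$. In the first case
$(g,w)$ is a test of type 1, for a suitable choice of the $\zeta_j$. In
the second case let $\psi^{-1}$ be the map $C_b\to C_a$ given by $g$.
Then $\tau_\psi g$ is trivial on $C_b$, agrees with $g^2$ on $C_a$, and
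agrees with $g$ on the other factors. So it lies in $\Gamma$ and has
the shape $\gamma^\nu$ with $\nu_i<n_i$, and $(g,w)$ can be taken to be
a test of type 2 or 3.
\end{proof}

We pass from a subgroup to a larger group by taking norms.

\begin{lemma}\label{lem:norm}
Let $V$ be a finite-dimensional space of forms of weight $m$, and let
$g_1,\dots,g_r$ be automorphisms. Then the forms $\prod_jg_j^*s$ with
$s\in V$ span a space of dimension at least $\dim V$.
\end{lemma}

\begin{proof}
The map $s\mapsto\prod_jg_j^*s$ is homogeneous of degree $r$ and
vanishes only at $0$. So it defines a finite morphism of projective
spaces.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $\mathcal L$ be a divisor on $B_i$ of degree at least $h_i+r_i+d$.
Then $H^0(C_i,\pi_i^*\mathcal L)$ contains $d$ copies of the regular
representation of $\Gamma_i$.
\end{lemma}

\begin{proof}
Write $\pi_{i*}\mathcal O=\bigoplus\rho\otimes\mathcal E_\rho$, where
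$\rho$ runs through the irreducible representations. The bundle
$\mathcal E_\rho$ has rank $\dim\rho$. By the Chevalley--Weil formula
its degree is at least $-r_i\dim\rho$. Riemann--Roch gives
$h^0(\mathcal E_\rho(\mathcal L))\ge d\dim\rho$.
\end{proof}

\section{A sequence of quotients and the subgroups $H_i$}

This section and the next three are devoted to a fixed sequence
$(Y_k,G_k)$ of pairs as in Theorem \ref{thm:main}. We suppress the index
$k$. Fix a non-principal ultrafilter. {\em Almost all $k$} means all
$k$ in some set belonging to it. The word {\em bounded}, limits and the
symbols $O$ and $o$ refer to almost all $k$. Any datum with finitely
many possible values is constant for almost all $k$, and we discard the
other $k$ without comment.

In particular, we are always in case (a) or always in case (b), and the
permutation group induced by $G$ on the factors is constant. Let $S$ be
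the set of the indices $i$ for which $\mu_i$ is bounded, and let $L$ be
its complement. Both are $G$-stable. By \eqref{eq:mu} we have
$h_i+r_i\to\infty$ for $i\in L$, while $h_i$ and $r_i$ are constant for
$i\in S$. For $i\in S$, the group $\Gamma_i$ and its subgroups of
bounded index therefore have a bounded number of generators.

{\em We may assume that $(B_i,\Delta_i)$ is independent of $k$ for
$i\in S$.} Indeed, a deformation of one pointed curve $(B_i,\Delta_i)$
in each $G$-orbit induces a deformation of $(Y,G)$. The resulting
family of quotients is locally analytically trivial, so a functorial
resolution turns it into a smooth projective family. Plurigenera are
constant in such a family \cite{Siu}, and the moduli space of pointed
curves is connected. We also use the same coordinates $x$ for all $k$.

Next we choose normal subgroups $H_i\lhd\Gamma_i$ of bounded index for
$i\in S$, permuted by $G$. For a branch point $\beta\in\Delta_i$ and
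$y$ above it, the integers $\nu$ such that $\gamma_y^\nu$ has boundedly
many conjugates in $\Gamma_i$ form a subgroup $d_\beta\Z$. Let $H_i'$
be a normal subgroup of bounded index which centralises all elements
$\gamma_y^{d_\beta}$. If $\Gamma_i$ has an abelian subgroup of bounded
index, we call $i$ an {\em abelian index} and take $H_i'$ abelian. We
make this choice once in each $G$-orbit and transport it by $G$.

Let $g\in\Gamma G$ induce a transposition $(a\,b)$ of abelian indices.
Then $h\mapsto h^{-1}ghg^{-1}$ is an endomorphism of $H_a'\times H_b'$,
so
$$ T_g=\{h\in H_a'\times H_b'\mid h^{-1}ghg^{-1}\in G\} $$
is a subgroup. It depends only on $g$ modulo
$\Gamma_L\times\prod_{i\in S}H_i'$, so there are boundedly many such
subgroups. Hence there is an integer $d\ge1$ such that the index of
each $T_g$ either divides $d$ or tends to infinity. For an abelian
index let $H_i$ be the group of $d$-th powers in $H_i'$. For the other
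$i\in S$ let $H_i=H_i'$. Then
\begin{equation}\label{eq:Tg}
T_g\cap(H_a\times H_b)\ \text{ has index $1$ or index $\to\infty$ in }\
H_a\times H_b.
\end{equation}
Put $H_J=\prod_{i\in J}H_i$ for $J\subset S$, and $H=H_S$. The covers
$B_i'=C_i/H_i\to B_i$ have bounded degree and are unramified outside
$\Delta_i$, so we may take them to be independent of $k$. The same
holds for the group of automorphisms of $B_S'=\prod_{i\in S}B_i'$
induced by $G$.

\begin{dfn}
The {\em label} of a test supported on $S$ is obtained from its data by
replacing the points $y_i$ by their images in $B_i'$, and $\psi$ by the
induced map $B_a'\to B_b'$. A label is {\em full at $k$} if $g\in G$
for all tests $(g,w)$ with this label. It is {\em persistent} if it is
full for almost all $k$. It is {\em rare} if the proportion of its
tests with $g\in G$ tends to $0$. A test is called persistent if it is
supported on $S$ and its label is persistent.
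\end{dfn}

The set of labels does not depend on $k$. For each $k$, the tests with
a given label form one $H$-orbit, and they have distinct valuations.
The restriction of these valuations to $\C(B_S')$ depends only on the
label and not on $k$. Indeed, it is given by the same formulas as $w$,
with the coordinates and ramification indices of $B_i'\to B_i$. Since
$G$ acts on the labels through a fixed finite group and preserves
fullness, it permutes the persistent tests.

Let $\Omega_m=H^0(Y,m(K_Y+D))^{G^0}$. Theorem \ref{thm:main} will
follow from three properties of our sequence.

\begin{prop}\label{prop:ABC}\
\begin{itemize}
\item[(A)] Every label is persistent or rare. In a persistent test,
each $\gamma_{y_i}^{\nu_i}$ has boundedly many conjugates in
$\Gamma_i$. For almost all $k$, all persistent labels are
simultaneously full.
\item[(B)] There are constants $m\ge1$ and $\eps,c>0$, and subspaces
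$V\subset\Omega_m$ with $\dim V\ge cN$, whose elements satisfy
$\ell_y\ge\eps$ for all $y\in\bigcup D_i$, and $\ell_w\ge1$ for every
test with $g\in G$ which is persistent or not supported on $S$.
\item[(C)] Fix $m$ and a rare label. The conditions $\ell_w\ge1$, for
all tests with this label and with $g\in G$, define a subspace of
codimension $o(N)$ in $\Omega_m$.
\end{itemize}
\end{prop}

\section{Proof of property (A)}

Consider a label which is not rare, and a test $(g,w)$ with this label.
There is a constant $\theta>0$ such that $h^{-1}gh\in G$ for at least
$\theta|H|$ elements $h\in H$.

Let $i\in I$, with $i\ne a$ in type 3. If we vary only the component
$h_i$ of $h$, then $h^{-1}gh$ changes only by elements of $\Gamma_i$.
By \eqref{eq:reduced}, at most one of the values obtained lies in $G$.
So $\gamma_{y_i}^{\nu_i}$ has at most $1/\theta$ conjugates under
$H_i$. It therefore has boundedly many conjugates in $\Gamma_i$, and
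$H_i$ centralises it. In type 1 it follows that $H$ centralises $g$,
and the label is persistent.

In types 2 and 3 it follows that $H_j$ centralises $g$ for $j\ne a,b$.
After replacing $g$ by a suitable $H$-conjugate, we have $g\in G$, and
the set
$$ T=\{h\in H_a\mid h^{-1}gh\in G\} $$
has at least $\theta|H_a|$ elements. For $h\in T$ the element
$h^{-1}\cdot ghg^{-1}\in H_a\times H_b$ lies in $G$. Suppose that
$h_1h_2=h_3h_4$ with $h_1,\dots,h_4\in T$. The product of the elements
attached to $h_1,h_2$ and the product of those attached to $h_3,h_4$
have the same component in $H_b$. By \eqref{eq:reduced} they are equal,
which means $h_2h_1=h_4h_3$. Put $u=h_3^{-1}h_1=h_4h_2^{-1}$. Then
$h_4h_3=uh_2h_1u^{-1}$, so $u$ commutes with $h_2h_1$.

By the Cauchy--Schwarz inequality there are at least $\theta^4|H_a|^3$
such quadruples, and each is determined by $u$, $h_2h_1$ and $h_1$. So
$H_a$ has at least $\theta^4|H_a|^2$ commuting pairs. Neumann's theorem
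\cite{Ne} states that such a group has a subgroup $M$ for which both
the index and $|[M,M]|$ are bounded in terms of $\theta$. Each of the
boundedly many generators of $M$ has at most $|[M,M]|$ conjugates in
$M$. Hence the centre of $M$ has bounded index, and $a$ and $b$ are
abelian indices. For $h\in H_a\times H_b$ we now have $h^{-1}gh\in G$
if and only if $h\in T_g$. By \eqref{eq:Tg} the label is persistent.

Let $\Lambda=\bigcap_{h\in H}hGh^{-1}$. A label is full precisely if
$g\in\Lambda$ for one, and hence each, of its tests. For a persistent
test of type 3, the element
\begin{equation}\label{eq:square}
g^2=\gamma_{y_a}^{\nu_a}\,\gamma_{\psi(y_a)}^{\nu_a}
\prod_{i\in I\setminus\{a\}}\gamma_{y_i}^{2\nu_i}\in\Lambda
\end{equation}
belongs to a persistent test of type 1. So $\gamma_{y_a}^{\nu_a}$ has
boundedly many conjugates, too.

For the last assertion, fix all the data of a label except the vector
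$\nu$. There are finitely many ways to do this. For each $k$, the
vectors $\nu\in\Z^I$ with $\gamma^\nu\in\Lambda$ (in type 1) or
$\tau_\psi\gamma^\nu\in\Lambda$ (in types 2 and 3) form a set $Z_k$,
which is empty or a coset of a subgroup of $\Z^I$. The smallest coset
containing all persistent vectors $\nu$ is already the smallest coset
containing finitely many of them. These lie in $Z_k$ for almost all
$k$, and then so do all the others. \qed

\section{Proof of property (C)}

We first realise $\Omega_m$ on covers of one fixed variety. The
valuations of the tests with the given label have a common restriction
to $\C(B_S)$, independent of $k$. Choose a birational morphism
$T_S\to B_S$ from a smooth projective variety on which its centre is a
divisor $E_S$. We arrange that $E_S$, the exceptional locus and the
preimages of the $\Delta_i$ form a simple normal crossing divisor.

For $i\in L$ choose an effective divisor $Z_i\sim K_{B_i}+\Delta_i$. As
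$\deg2Z_i\ge2h_i$, there is a map $f_i:B_i\to\PP^1$ with polar divisor
$2Z_i$, and $\deg f_i=O(\mu_i)$ by \eqref{eq:mu}. Put
$T=T_S\times(\PP^1)^L$ and $E=E_S\times(\PP^1)^L$. Let $\rho:X'\to T$
be the normalisation of $T$ in $\C(Y)^{G^0}$. Then
$$ \deg\rho=|\Gamma:G^0|\prod_{i\in L}\deg f_i=O(N), $$
and $\rho$ is \'etale outside a normal crossing divisor containing $E$.
We have $K_{C_i}+D_i=\pi_i^*(K_{B_i}+\Delta_i)$. So there is a line
bundle $\mathcal A$ on $T$, independent of $k$, with an embedding
$\Omega_m\subset H^0(X',\rho^*\mathcal A)$.

Each of our tests determines a component $E'$ of $\rho^{-1}(E)$. Let
$e$ be its ramification index and $f$ its degree over $E$. There is an
integer $M$, independent of $k$, such that $\ell_w(s)\ge1$ whenever the
section $s$ of $\rho^*\mathcal A$ vanishes to order $eM$ along $E'$.

{\em This vanishing imposes $O(ef)$ conditions.} Locally, a cover
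branched along a normal crossing divisor is a quotient of a Kummer
cover. So the components of $\rho^{-1}(E)$ are disjoint, and
$\rho^*E=eE'$ near $E'$. Let $p$ be a general point of $E$, with
coordinates $x_1,\dots,x_n$ such that $E=\{x_1=0\}$. There are $f$
points of $E'$ above $p$, each with coordinates
$x_1^{1/e},x_2,\dots,x_n$. At each of them, we require the vanishing of
those Taylor coefficients of $s$ which have degree $<eM$ in $x_1^{1/e}$
and degree $\le M'$ in $x_2,\dots,x_n$. Here $M'$ is a constant to be
chosen. These are at most $efM(M'+1)^{n-1}$ linear conditions.

Suppose that $s$ satisfies them but has order $j<eM$ along $E'$. Let
$\sigma$ be the section of $\mathcal O_T(E)$ defining $E$. Then
$s^e/\sigma^j$ restricts to a non-zero regular section on $E'$. Its
norm is a non-zero section of $\mathcal A^{ef}(-jfE)|_E$ which vanishes
to order $>efM'$ at $p$. The order of vanishing is at most the degree
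of this line bundle with respect to a fixed very ample divisor on $E$.
That degree is at most a constant times $ef$, since $j<eM$. Taking $M'$
larger than this constant gives a contradiction.

It remains to add up the numbers $ef$. The extensions of $\ord_E$ to
$\C(Y)$ form one $\Gamma$-orbit, and the components $E'$ correspond to
the $G^0$-orbits in it. The ratio $ef/\deg\rho$ is the proportion of
the extensions which lie in the given $G^0$-orbit. Our label is rare,
so its tests with $g\in G$ account for a proportion $o(1)$ of all
extensions. This set of tests is stable under $G^0\cap H\Gamma_L$,
which has bounded index in $G^0$. Hence the union of its
$G^0$-translates also has proportion $o(1)$, and $\sum ef=o(N)$. \qed

\section{Proof of property (B)}

For $i\in S$ and $\beta\in\Delta_i$, let $e_\beta$ be the greatest
common divisor of the numbers $\nu_i$ in all persistent tests with
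$i\in I$ and $y_i$ above $\beta$. Put $e_\beta=\infty$ if there is no
such test. These numbers are independent of $k$ and compatible with the
action of $G$. Let $A_i\lhd\Gamma_i$ be generated by the elements
$\gamma_y^{e_\beta}$ with $e_\beta<\infty$ and $y$ above $\beta$. By
(A) we have $e_\beta\in d_\beta\Z$ for these $\beta$, so {\em $H_i$
centralises $A_i$}.

In case (a) let $R=S$. In case (b) let $R$ be the set of the $i\in S$
for which $C_i/A_i$ has genus $0$. Let $F\supset L$ be the complement
of $R$ in $\{1,\dots,n\}$. Both sets are $G$-stable. We construct forms
on $Y_R$ and on $Y_F$ separately. If $R$ is empty, the first two steps
are omitted, and we put $W(m)=\C$ and $\eta=c_1=1$.

\subsection*{One form on $Y_R$}

For each $i$ choose a point $p_i\in B_i\setminus\Delta_i$, the same
within each $G$-orbit, and independent of $k$ if $i\in S$. By (A) there
is an index $k_0$ at which all persistent labels are full. In this
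paragraph we work with $k=k_0$. Let $s$ be the pullback to $Y$ of a
non-zero regular form on $X$. In case (a) the divisor $K_X$ is big, so
we can choose $s$ to vanish on the fibres over the points $p_i$. By
restricting $s$ to a general fibre of $Y\to Y_F$ we obtain a non-zero
regular form $s_R$ on $Y_R$. Lemma \ref{lem:criterion} and
\eqref{eq:monomial} show that $\ell_w(s_R)\ge1$ for all persistent
tests supported on $R$. These tests are permuted by $H_R$, so the same
inequalities hold for
$$ t=\prod_{h\in H_R}h^*s_R. $$

The form $t$ is $H_R$-invariant and descends to $\prod_{i\in R}B_i'$.
We can therefore pull it back to $Y_R$ for {\em every} $k$, and the
numbers $\ell_w(t)$ and $\ell_y(t)$ do not depend on $k$. Thus $t$ is
regular outside $D$ and satisfies $\ell_w(t)\ge1$ for all persistent
tests supported on $R$. Since $t$ is regular for $k=k_0$, there is a
constant $\eta>0$ with $\ell_y(t)\ge2\eta$ for all
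$y\in\bigcup_{i\in R}D_i$. In case (a), $t$ vanishes over the $p_i$.

\subsection*{Many forms on $Y_R$}

Let $W(m)$ be the space of forms of weight $m$ on $Y_R$ which are
regular outside $D$, and satisfy $\ell_y\ge\eta$ for all $y$ and
$\ell_w\ge1$ for all persistent tests supported on $R$. It is stable
under $G^0$, and $W(m)W(m')\subset W(m+m')$. Put $K=G\cap\Gamma_R$. We
claim that there are constants $m_1\ge1$ and $c_1>0$ with
\begin{equation}\label{eq:W}
\dim W(m)^K\ge c_1|\Gamma_R:K|\quad\text{for all multiples $m$ of $m_1$}.
\end{equation}
By Lemma \ref{lem:norm}, it suffices to prove such a bound for one
fixed weight and for the invariants of a subgroup $K_0\subset K$ of
bounded index.

In case (a) take $K_0=K\cap H_R$. For a large constant $M$, the space
of functions $\bigotimes_{i\in R}H^0(C_i,M\pi_i^*p_i)$ contains the
regular representation of $\Gamma_R$, by Lemma \ref{lem:regular}. So it
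has at least $|\Gamma_R:K|$ independent $K_0$-invariants $\varphi$. The
poles of $\varphi$ are cancelled by $t^M$, and they contain the centre
of no test. Hence the forms $t^M\varphi$ lie in $W(m)$ for the
appropriate $m$.

In case (b) we multiply $t$ by functions without zeros or poles outside
$D$. Let $i\in R$. The group $H_iA_i/A_i$ acts faithfully on
$C_i/A_i\cong\PP^1$, so it has a cyclic subgroup of index at most $12$.
Let $h\in H_i$ represent a generator, and put
$Q_i=A_i\langle h\rangle$. Then $Q_i$ has bounded index in $\Gamma_i$,
and $C_i/Q_i\cong\PP^1$. The subgroup $(A_i\cap H_i)\langle h\rangle$
is central in $Q_i$ and has bounded index. By Schur's theorem,
$[Q_i,Q_i]$ has bounded order. Put $Q=\prod_{i\in R}Q_i$ and
$K_0=K\cap Q\cap H_R$. The number of characters $\chi:Q\to\C^*$ which
are trivial on $K_0$ is $|Q:K_0[Q,Q]|$. This is at least a positive
constant times $|\Gamma_R:K|$.

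Let $\chi=(\chi_i)$ be such a character. Choose a rational function
$\varphi_i\ne0$ on $C_i$ which transforms under $Q_i$ by $\chi_i$. Its
divisor is the pullback of a $\Q$-divisor of degree $0$ on
$C_i/Q_i\cong\PP^1$. This $\Q$-divisor is integral outside the image of
$D_i$, which is a non-empty set of bounded size. After multiplying
$\varphi_i$ by a function on $\PP^1$, the $\Q$-divisor is supported on
that set, and all but one of its coefficients lie in $[0,1)$. Then all
of them are bounded. So $\varphi_\chi=\prod\varphi_i$ has no zeros or
poles outside $D$, and the numbers $w_y(\varphi_\chi)$ are bounded.
They depend only on the $Q$-orbit of $y$, and there are boundedly many
such orbits.

For a persistent test of type 1 supported on $R$ we have
\begin{equation}\label{eq:linear}
w(\varphi_\chi)=\sum_{i\in I}\nu_i\,w_{y_i}(\varphi_\chi).
\end{equation}
Moreover $g\in K$, so $g^q\in K_0$ for a fixed integer $q\ge1$.
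Applying \eqref{eq:integral} to the test $(g^q,qw)$ gives
$w(\varphi_\chi)\in\frac1q\Z$. For each choice of $I$ and of the points
in the curves $B_i'$, select finitely many persistent labels of type 1
whose vectors $\nu$ span, over $\Q$, the same space as all the
persistent ones. On the tests with the selected labels,
\eqref{eq:linear} gives boundedly many functions of $\chi$, and each of
them takes boundedly many values. So there is a character $\chi_0$ such
that all these functions agree at $\chi$ and $\chi_0$ for a fixed
positive proportion of the $\chi$.

For these $\chi$, linearity in $\nu$ gives
$w(\varphi_\chi/\varphi_{\chi_0})=0$ for all persistent tests of type 1
supported on $R$. The same holds in type 3, where $2w(\varphi_\chi)$ is
the value \eqref{eq:linear} for the test \eqref{eq:square}. There is no
test of type 2 with $g\in G$, since $g$ would be an exchange. For a
large constant $M$, the forms $t^M\varphi_\chi/\varphi_{\chi_0}$ satisfy
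$\ell_y\ge\eta$, and so they lie in $W(m)^{K_0}$ for the appropriate
$m$. They are linearly independent because the characters $\chi$ are
distinct. This proves \eqref{eq:W}.

\subsection*{Forms on $Y_F$}

Fix a small rational number $\eps$ with $0<\eps\le\min(\eta,1/2)$. For
$i\in F$, $\beta\in\Delta_i$ and $y$ above $\beta$, put
$$ \alpha_y=\alpha_\beta=\begin{cases}
1-\eps&\text{if }i\in L,\\
1/e_\beta&\text{if $i\in S$, $e_\beta<\infty$, $\gamma_y^{e_\beta}=1$},\\
(1-\eps)/e_\beta&\text{if $i\in S$, $e_\beta<\infty$,
$\gamma_y^{e_\beta}\ne1$},\\
\eps&\text{if $i\in S$, $e_\beta=\infty$}.
\end{cases} $$
If $\eps$ is small enough, then $\alpha_\beta\ge\eps$ in all cases, and
\begin{equation}\label{eq:positive}
2h_i-2+\sum_{\beta\in\Delta_i}(1-\alpha_\beta)>0
\quad\text{for } i\in F\cap S.
\end{equation}
To see \eqref{eq:positive}, recall that $C_i/A_i$ has genus $\ge1$. Its
ramification index over $\beta$ is finite and at most $e_\beta$. So
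$2h_i-2+\sum(1-1/e_\beta)\ge0$. This inequality is strict if some
$e_\beta$ is infinite. It is also strict if $A_i=1$, because
$g(C_i)\ge2$. In the remaining case we have
$\alpha_\beta\le1/e_\beta$ for all $\beta$, with strict inequality for
at least one.

For $i\in F$ consider the divisor
$$ \mathcal L_i=m\Bigl(K_{B_i}+\sum_{\beta\in\Delta_i}(1-\alpha_\beta)\beta
-q_ip_i\Bigr), $$
where $q_i=0$ for $i\in S$ and $q_i=h_i+n$ for $i\in L$. In the second
case $\deg\mathcal L_i=m(h_i+\eps r_i-n-2)\ge m\eps(h_i+r_i)/2$. By
\eqref{eq:mu}, \eqref{eq:positive} and Lemma \ref{lem:regular}, we can
fix a multiple $m$ of $m_1$ such that each $\mathcal L_i$ is integral
and $U_i=H^0(C_i,\pi_i^*\mathcal L_i)$ contains at least $\mu_i$ copies
of the regular representation. The elements of $U_i$ are forms of
weight $m$, regular outside $D_i$, with $\ell_y\ge\alpha_y$.

For each $G$-orbit $O\subset L$, choose $|O|$ linearly independent
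functions $f_j\in H^0(B_i,q_ip_i)$ on the common curve $B_i$, $i\in O$.
Form the function $\det(f_j(b_i))$ of the point $(b_i)\in B_O$, and let
$\Phi$ be the product of these determinants. It is non-zero, has poles
of order at most $q_i$ over $p_i$ and no others, and vanishes on the
diagonals. Put
$$ U=\Phi^m\bigotimes_{i\in F}U_i. $$
The forms in $U$ are regular outside $D$ and satisfy
$\ell_y\ge\alpha_y$. They vanish to order $m$ along the graph of $\psi$
for every test with $a,b\in L$. The space $U$ contains at least
$\prod_{i\in F}\mu_i$ copies of the regular representation of
$\Gamma_F$.

\subsection*{The space $V$}

Let $V=(W(m)\otimes U)^{G^0}\subset\Omega_m$. The group $K$ acts
trivially on $U$, and $G^0/K$ embeds in $\Gamma_F$. So \eqref{eq:W}
gives
$$ \dim V\ge\dim W(m)^K\cdot\frac{|\Gamma_F|}{|G^0:K|}\prod_{i\in F}\mu_i
\ge c_1|\Gamma:G^0|\prod_{i\in F}\mu_i. $$
This is at least $cN$ for some $c>0$, as $\mu_i$ is bounded for
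$i\in R$. Put $\alpha_y=\eps$ for $y\in D_i$ and $i\in R$. Then every
$s\in V$ satisfies $\ell_y(s)\ge\alpha_y\ge\eps$ for all $y$.

Finally, consider a test with $g\in G$ which is persistent or not
supported on $S$. If it is supported on $R$, then $\ell_w(s)\ge1$ by
the definition of $W(m)$. If it has type 2 and $a,b\in L$, then
$\ell_w(s)\ge1$ by Lemma \ref{lem:estimate}.

Otherwise there is an index $i\in I\cap F$ such that $i\in L$ or the
test is persistent. Here we use that $F=L$ in case (a), and that type 2
does not occur in case (b). Let $\beta$ be the point below $y_i$, and
put $e_\beta=1$ if $i\in L$. Then $e_\beta$ divides $\nu_i$, so
$\nu_i\alpha_{y_i}\ge1-\eps$. By Lemma \ref{lem:estimate} we get
$\ell_w(s)\ge1$, unless the test has type 1, $I=\{i\}$ and
$\nu_i\alpha_{y_i}<1$. In that event $\nu_i=e_\beta$ and
$g=\gamma_{y_i}^{e_\beta}\ne1$, which contradicts \eqref{eq:reduced}.
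\qed

\section{Putting the pieces together}

Suppose that \eqref{eq:main} fails for all $m$ and $c$. By
\eqref{eq:N}, there is then a sequence of pairs as in Theorem
\ref{thm:main} with
\begin{equation}\label{eq:contra}
P_{k!}(X_k)<N_k/k.
\end{equation}
Let $m$, $\eps$, $c$ and $V$ be as in property (B). By Lemma
\ref{lem:estimate}, the forms in $V$ satisfy $\ell_w\ge1$ for every
test with $\sum\nu_i\ge1/\eps$. Only finitely many labels have
$\sum\nu_i<1/\eps$, and by (A) each of them is persistent or rare. We
impose the conditions of the rare ones. By (B) and (C), this leaves a
subspace $V'\subset V$ of dimension at least $(c-o(1))N$ whose elements
satisfy $\ell_w\ge1$ for {\em all} tests with $g\in G$.

The group $G$ permutes these tests. So for $s\in V'$ the $G$-invariant
form $\prod_{g\in G/G^0}g^*s$ comes from a regular form on $X$, by
Lemma \ref{lem:criterion}. Lemma \ref{lem:norm} now gives
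$P_{m\cdot n!}(X_k)\ge cN_k/2$ for almost all $k$. Plurigenera do not
decrease when the weight is replaced by a multiple, so this contradicts
\eqref{eq:contra}. We have proved \eqref{eq:main}.

If $\kappa(X)=0$, then $P_m(X)\le1$. So \eqref{eq:main} and
\eqref{eq:N} bound the genera $g(C_i)$, which is (ii).

By the theorem of Hacon--McKernan, Takayama and Tsuji (see
\cite{HM,Tak}), we may choose $m$, depending only on $n$, so that also
$|mK_X|$ is birational for all $n$-folds $X$ of general type. The
degree of the image is at least $\max(1,P_m(X)-n)$ and at most
$m^n\vol(X)$. Hence $P_m(X)\le(n+1)m^n\vol(X)$. After decreasing $c$,
this gives the lower bound for $\vol(X)$ in (i), and \eqref{eq:N} gives
the bound for the genera. The upper bound follows from
$H^0(X,mK_X)\subset H^0(Y,mK_Y)^G$ for all $m$. The proof of Theorem
\ref{thm:main} is complete. \qed

\begin{rmk}
Looking back at the proof, the assumption $\kappa(X)\ge0$ was used for
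one member of the sequence only, to obtain the form $t$. All other
forms came from Riemann--Roch on curves and from Kummer theory on
$\PP^1$. We have no control over the weight of $t$, and the argument
does not give explicit values of $m$ and $c$. For $n\ge3$ we also do
not know whether the absence of exchanges in (b) can be weakened to
freeness of the action in codimension one.
\end{rmk}

\appendix
\section{Examples}\label{app}

\begin{exm}[Calabi--Yau quotients in every dimension]
Let $C_i$ be the Fermat curve $x_i^d+y_i^d=1$ of degree $d=n+2$. The
$d$-th powers of the $n+1$ functions
$$ x_1,\quad y_1x_2,\quad\dots,\quad y_1\cdots y_{n-1}x_n,\quad
y_1\cdots y_n $$
add up to $1$. These functions generate the function field of the
Fermat Calabi--Yau $n$-fold. This field contains all $x_i^d$, so it is
the fixed field of a subgroup $G\subset(\Z/d)^{2n}$. An element of $G$
acting only on $C_i$ must fix $x_i$ and $y_i$, so the pair is reduced.
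\end{exm}

\begin{exm}[The assumption $\kappa(X)\ge0$]
Let $G=(\Z/d)^2$ act diagonally on the square of the Fermat curve of
degree $d\ge4$. The invariants $u=x_1/x_2$ and $v=y_1/y_2$ satisfy
$x_2^du^d+(1-x_2^d)v^d=1$. So $x_2^d\in\C(u,v)$, and $\C(u,v)$ is the
whole field of invariants. Thus $X$ is rational, although
$K_Y^2/|G|=2(d-3)^2$.
\end{exm}

\begin{exm}[The assumption on exchanges]
Let $C\to B$ be an \'etale cover of a curve of genus $2$ with abelian
Galois group $A$. Let $G\subset\Aut(C\times C)$ be generated by the
interchange of the factors and the elements $(a,a^{-1})$, $a\in A$.
This is a normal subgroup of $A\wr\Z/2$ which contains all elements
with a fixed point. So $Y/G$ is an \'etale cover of the symmetric
square of $B$, and it is birational to an abelian surface. The pair is
reduced and $\kappa(X)=0$, but $K_Y^2/|G|=4|A|$ is unbounded.
\end{exm}

\begin{exm}[Higher plurigenera are needed]
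The following threefolds are due to Ein and Lazarsfeld \cite{EL}. Let
$C$ be a double cover of an elliptic curve, of genus $g\ge2$, and let
$G=\Z/2$ act diagonally on $Y=C^3$. The singularities of $Y/G$ are
terminal, so $X$ is of general type with $\vol(X)=24(g-1)^3$. The
K\"unneth formula gives $\chi(\mathcal O_X)=0$ and
$P_1(X)=1+3(g-1)^2$.
\end{exm}

\begin{thebibliography}{BBPV}

\bibitem[BBPV]{BBPV} N.~Barker, N.~Boston, N.~Peyerimhoff and
A.~Vdovina, {\em An infinite family of $2$-groups with mixed Beauville
structures}, Int. Math. Res. Not. (2015), arXiv:1304.4480.

\bibitem[BCG]{BCG} I.~Bauer, F.~Catanese and F.~Grunewald, {\em The
classification of surfaces with $p_g=q=0$ isogenous to a product of
curves}, Pure Appl. Math. Q. 4 (2008), 547--586.

\bibitem[BP1]{BP1} I.~Bauer and R.~Pignatelli, {\em The classification
of minimal product-quotient surfaces with $p_g=0$}, Math. Comp. 81
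(2012), arXiv:1006.3209.

\bibitem[BP2]{BP2} I.~Bauer and R.~Pignatelli, {\em Product-quotient
surfaces: new invariants and algorithms}, Groups Geom. Dyn. 10 (2016),
arXiv:1308.5508.

\bibitem[Bo]{Bo} A.~Borisov, {\em Convex lattice polytopes and cones
with few lattice points inside, from a birational geometry viewpoint},
arXiv:math/0001109.

\bibitem[Cat]{Cat} F.~Catanese, {\em Fibred surfaces, varieties
isogenous to a product and related moduli spaces}, Amer. J. Math. 122
(2000), 1--44.

\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, {\em Singularities of theta
divisors and the birational geometry of irregular varieties}, J. Amer.
Math. Soc. 10 (1997), 243--258.

\bibitem[FGP]{FGP} F.~F.~Favale, C.~Gleissner and R.~Pignatelli, {\em
The pluricanonical systems of a product-quotient variety},
arXiv:1810.01122.

\bibitem[FP]{FP} D.~Frapporti and R.~Pignatelli, {\em Mixed
quasi-\'etale quotients with arbitrary singularities}, Glasg. Math. J.
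57 (2015), arXiv:1302.3717.

\bibitem[GP]{GP} A.~Garbagnati and M.~Penegini, {\em K3 surfaces with a
non-symplectic automorphism and product-quotient surfaces with cyclic
groups}, arXiv:1303.1653.

\bibitem[HM]{HM} C.~Hacon and J.~McKernan, {\em Boundedness of
pluricanonical maps of varieties of general type}, Invent. Math. 166
(2006), 1--25.

\bibitem[He]{He} D.~Hensley, {\em Lattice vertex polytopes with
interior lattice points}, Pacific J. Math. 105 (1983), 183--191.

\bibitem[LZ]{LZ} J.~C.~Lagarias and G.~M.~Ziegler, {\em Bounds for
lattice polytopes containing a fixed number of interior points in a
sublattice}, Canad. J. Math. 43 (1991), 1022--1035.

\bibitem[La]{La} J.~Lawrence, {\em Finite unions of closed subgroups of
the $n$-dimensional torus}, in: Applied geometry and discrete
mathematics, Amer. Math. Soc., 1991, 433--441.

\bibitem[Ne]{Ne} P.~M.~Neumann, {\em Two combinatorial problems in
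group theory}, Bull. London Math. Soc. 21 (1989), 456--458.

\bibitem[Re]{Re} M.~Reid, {\em Canonical $3$-folds}, in: Journ\'ees de
g\'eom\'etrie alg\'ebrique d'Angers, Sijthoff and Noordhoff, 1980,
273--310.

\bibitem[Siu]{Siu} Y.-T.~Siu, {\em Extension of twisted pluricanonical
sections with plurisubharmonic weight and invariance of semipositively
twisted plurigenera for manifolds not necessarily of general type}, in:
Complex geometry (G\"ottingen, 2000), Springer, 2002, 223--277.

\bibitem[Ta]{Ta} Y.-S.~Tai, {\em On the Kodaira dimension of the moduli
space of abelian varieties}, Invent. Math. 68 (1982), 425--439.

\bibitem[Tak]{Tak} S.~Takayama, {\em Pluricanonical systems on
algebraic varieties of general type}, Invent. Math. 165 (2006),
551--587.

\end{thebibliography}

\end{document}
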